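\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\underline{s}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[Hairs that do not form a Cantor bouquet]{A short construction of hairs that do not form a Cantor bouquet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A transcendental entire function has \emph{disjoint type} when it is hyperbolic and its Fatou set is connected. Pardo-Sim\'on and Rempe proved that the Julia set of such a function can consist of arcs to infinity, one of which has no point accessible from the Fatou set. We give a short proof of their theorem. The tracts of our model are defined by explicit formulae and lie in parallel half-strips, and all estimates are elementary. We also shorten the proofs of their characterisations of criniferous functions and of Cantor bouquet Julia sets.
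\end{abstract}

\maketitle

\section{Introduction}

Curves to infinity have been part of the iteration theory of transcendental entire functions since Fatou's memoir of 1926 \cite{Fatou}. For such a function $f$, we write $F(f)$ for the \emph{Fatou set}, where the iterates locally form a normal family, $J(f):=\C\setminus F(f)$ for the \emph{Julia set}, and $I(f):=\{z\colon f^n(z)\to\infty\}$ for the \emph{escaping set}.

Devaney and Krych \cite{DK} found that, for $0<a<1/e$, the Julia set of $z\mapsto ae^z$ is made up of \emph{hairs}, that is, arcs joining a finite endpoint to infinity. Aarts and Oversteegen \cite{AO} showed that this set is a \emph{Cantor bouquet}: a homeomorphism of the plane carries it to a \emph{straight brush}, a certain closed set whose components are horizontal rays at distinct heights. The endpoint of such a ray can be reached along its own horizontal line. Hence every component of a Cantor bouquet has a point that is accessible from the complement.

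These exponential maps are of \emph{disjoint type}, meaning that the Fatou set is connected and contains an attracting fixed point, and that the singular values form a compact subset of it. For disjoint-type functions of finite order, the components of the Julia set are again hairs \cite{Bar,RRRS}, and they form a Cantor bouquet \cite{BJR}. For infinite order there may be no arcs in the Julia set at all \cite{RRRS}, and there may be components, other than arcs, without accessible points \cite{arclike}. Pardo-Sim\'on and Rempe showed that accessibility can fail even when all components are hairs. Our main purpose is to give a simpler proof of this result.

\begin{thm}[{\cite[Theorem 1.1]{PR}}]\label{thm:main}
There exists an entire function $f$ of disjoint type for which all components of $J(f)$ are hairs, and one of these hairs has no point accessible from $F(f)$. Consequently, $J(f)$ is not a Cantor bouquet.
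\end{thm}

Two other theorems of \cite{PR} also have short proofs. A \emph{ray tail} is a hair that every iterate of $f$ maps injectively to a curve tending to infinity, and on which $f^n\to\infty$ uniformly. Following Benini and Rempe \cite{BR}, we call $f$ \emph{criniferous} if every escaping orbit meets a ray tail.

\begin{thm}[Criniferous functions {\cite[Theorem 1.2]{PR}}]\label{thm:crin}
For $f$ of disjoint type, these conditions are equivalent:
\begin{enumerate}[(a)]
\item $I(f)\cup\{\infty\}$ is path-connected;
\item all components of $J(f)$ are hairs;
\item each escaping point lies on a curve to $\infty$ on which $f^n\to\infty$ uniformly;
\item $f$ is criniferous.
\end{enumerate}
\end{thm}

For $f$ of disjoint type, a closed forward-invariant set $X\subset J(f)$ is \emph{absorbing} if every escaping orbit meets it. Arc-smooth fans are defined in Section~\ref{sec:abs}.

\begin{thm}[Absorbing sets {\cite[Theorem 1.4]{PR}}]\label{thm:abs}
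For $f$ of disjoint type, these conditions are equivalent:
\begin{enumerate}[(a)]
\item $J(f)$ is a Cantor bouquet;
\item for each $R>0$ there is an absorbing Cantor bouquet in $J(f)\cap\{|z|\geq R\}$;
\item there is an absorbing set $X$ for which $X\cup\{\infty\}$ is an arc-smooth fan.
\end{enumerate}
\end{thm}

We do not treat the remaining results of \cite{PR}, on the class $\mathcal{CB}$ and on the necessity of head-start conditions.

\subsection*{Structure of the article and ideas of the proofs}
Section~\ref{sec:prelim} states the two results that we quote for Theorem~\ref{thm:main}: Bishop's realisation theorem, which is also used in \cite{PR}, and Moore's characterisation of the arc. The theorem is proved in Section~\ref{sec:example}.

We keep two ideas from \cite[\S7]{PR}. The tracts that obstruct access should be so thin that they flatten the folds created by one another, and orbits that visit them infinitely often should be treated separately from those that do not. Ordering points by a ``head start'' is the method of Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher \cite[\S4]{RRRS}.

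In \cite{PR}, the obstructing tracts are hooks in logarithmic coordinates. They are defined through Riemann maps and controlled by harmonic measure, hyperbolic geometry and the Ahlfors distortion theorem. A second construction then produces an inaccessible endpoint, and a theorem from \cite{arclike} excludes access to the rest of its hair.

We work in the dynamical plane, where no hooks are needed: the modulus already decreases and then increases along a horizontal half-strip that starts far to the left. Two such half-strips bound a channel that a curve can leave only by a long detour. Our tracts are translates of just two domains, one given by the logarithm and the other by a series of M\"obius maps. The head-start estimates come from the triangle inequality, and one argument shows that the whole hair is inaccessible.

Sections~\ref{sec:crin} and~\ref{sec:abs} prove Theorems~\ref{thm:crin} and~\ref{thm:abs} and are not needed for Theorem~\ref{thm:main}. In the first, Baire's theorem replaces the separation numbers and the inductive doubling of arcs in \cite[\S3]{PR}. In the second, we show by shadowing that an absorbing set contains all escaping orbits that stay sufficiently large. This replaces the analysis of escape rates in \cite[\S5]{PR}.

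\subsection*{Basic notation}
We set $H:=\{\zeta\colon\re\zeta>4\}$ and write $\hat A:=A\cup\{\infty\}$ for $A\subset\C$. The closed disc with centre $z$ and radius $r$ is $\overline D(z,r)$, and $\log$ is the principal branch. A point $z$ is \emph{accessible} from $U$ if there is a curve $\gamma\colon[0,1]\to\C$ with $\gamma(0)=z$ and $\gamma((0,1])\subset U$.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Models}
We describe the example through its inverse maps.

\begin{defn}[Disjoint-type models]\label{defn:model}
Consider a countable family of maps $\psi$, each univalent near $\overline H$ and satisfying $\psi(\zeta)\to\infty$ as $\zeta\to\infty$ in $\overline H$. Assume that the sets $\psi(\overline H)$ are pairwise disjoint and lie in $\{|z|>e^4\}$, and that every bounded set meets only finitely many of them. The domains $\psi(H)$ are called \emph{tracts}, and the function $g$ given by $\exp\circ\,\psi^{-1}$ on each tract is called a \emph{model}. Its Julia set $J(g)$ consists of the points at which all iterates of $g$ are defined.
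\end{defn}

\begin{thm}[Realisation of models]\label{thm:bishop}
For every model $g$ there are a disjoint-type entire function $f$ and a quasiconformal homeomorphism $\theta\colon\C\to\C$ with $J(f)=\theta(J(g))$.
\end{thm}

This is \cite[Theorem 1.2]{Bishop}, which uses \cite[Theorem 3.1]{rigidity}. Bishop works with the right half-plane and the unit disc; conjugating $g$ by $z\mapsto e^{-4}z$ gives his normalisation.

\subsection*{Arcs}
A point $x$ of a continuum $X$ is a \emph{cut point} if $X\setminus\{x\}$ is disconnected.

\begin{thm}[Moore; see {\cite[Theorems 6.6 and 6.17]{Nadler}}]\label{thm:moore}
A non-degenerate continuum with at most two non-cut points is an arc, and its non-cut points are its two ends.
\end{thm}

\section{A Julia set of hairs with an inaccessible component}\label{sec:example}

\subsection*{The model}
Let $a_0:=100$ and $a_{j+1}:=e^{a_j}$. Define
\[
N(t):=\#\{j\geq0\colon a_j\leq t\}\qquad\text{and}\qquad h(\zeta):=\sum_{j=0}^\infty\frac{\zeta}{\zeta+a_j}.
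\]
The function $h$ is a conformal version of the counting function $N$.

\begin{lem}\label{lem:h}
On the right half-plane, $h$ is univalent, $|h'|\leq1$ and $|h(\zeta)-N(|\zeta|)|\leq3$.
\end{lem}

\begin{proof}
We have $|\zeta+a_j|\geq\max(|\zeta|,a_j)$. So the $j$-th term is within $a_j/|\zeta|$ of $1$, and within $|\zeta|/a_j$ of $0$. In particular, the series converges locally uniformly. Use the first bound when $a_j\leq|\zeta|$ and the second otherwise. Since $a_{j+1}\geq3a_j$, each group of errors sums to at most $3/2$. Also $|h'|\leq\sum 1/a_j\leq1$. Finally,
\[
\zeta h'(\zeta)=\sum_{j=0}^\infty\Bigl(2+\frac{\zeta}{a_j}+\frac{a_j}{\zeta}\Bigr)^{-1}
\]
has positive real part. Thus the derivative of $u\mapsto h(e^u)$ has positive real part on the strip $|\im u|<\pi/2$. Integration along segments shows that this map is injective (the Noshiro--Warschawski criterion).
\end{proof}

For $n\geq0$, put $c_n^\pm:=-2a_{2n+1}+i(a_{2n}\pm5)$ and
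\[
\psi_n(\zeta):=\log\zeta+ia_{2n},\qquad \psi_n^\pm(\zeta):=h(\zeta)+c_n^\pm .
\]
We call $T_n:=\psi_n(H)$ a \emph{plain tract} and $W_n^\pm:=\psi_n^\pm(H)$ its \emph{walls}. By Lemma~\ref{lem:h},
\begin{equation}\label{eq:strips}
\overline{T_n}\subset\{\re z>0,\ |\im z-a_{2n}|<2\},\qquad
\overline{W_n^\pm}\subset\{2\leq\pm(\im z-a_{2n})\leq8\}.
\end{equation}
These sets lie in the interior of $K:=\{z\colon\im z\geq90\}$, and $90>e^4$. Hence our maps define a model $g$.

A \emph{branch} is a map $\phi\colon K\to K$ of the form
\[
\phi(z)=\psi(\log z+2\pi im),\qquad m\in\Z,
\]
where $\psi$ is some $\psi_n$ (a \emph{plain branch}) or some $\psi_n^\pm$ (a \emph{wall branch}). These are the inverse branches of $g$ on $K$. Each is univalent and tends to $\infty$ at $\infty$. Since $|\psi'|\leq1$ on $H$ and $K$ is convex,
\begin{equation}\label{eq:contract}
|\phi(z)-\phi(w)|\leq|z-w|/2\qquad(z,w\in K).
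\end{equation}

An \emph{address} is a sequence $\s=\phi_0\phi_1\dots$ of branches. The sets
\[
J_{\s}:=\bigcap_{k\geq0}\phi_0\circ\dots\circ\phi_k(K)
\]
are pairwise disjoint, with union $J(g)$. The sets $\phi(\operatorname{int}K)$ are open and disjoint and cover $J(g)$. So each forward image of a connected subset of $J(g)$ lies in one of them, and the subset itself lies in a single $J_{\s}$. Moreover, $\hat J_{\s}$ is a nested intersection of continua, and hence a continuum.

\subsection*{All components are hairs}
We measure head starts by one of the two functions $2t$ and $e^{2t}$.

\begin{lem}\label{lem:head}
Let $\phi$ be a branch and $z,w\in K$. Let $\Phi(t)=e^{2t}$; if $\phi$ is plain, we also allow $\Phi(t)=2t$.
\begin{enumerate}[(a)]
\item If $|w|\leq\Phi(|z|)$, then $|\phi(w)|\leq\Phi(|\phi(z)|)$.
\item Suppose that $|w|\leq\Phi(|z|)$ and $|z|\leq\Phi(|w|)$. If $\phi$ is a wall branch, or if $\Phi(t)=2t$, then $|\phi(z)-\phi(w)|\leq8$.
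\end{enumerate}
\end{lem}

\begin{proof}
First consider a map $\ell(u)=\log u+iy$ with $y\in\R$. Let $u,v$ lie both in $K$ or both in $H$, and suppose that $t:=|\ell(u)|\geq4$. Since $|u|,|v|>1$ and the arguments of $u$ and $v$ differ by less than $\pi$,
\[
|\ell(v)|\leq t+\pi+\log^+|v/u|.
\]
If $|v|\leq2|u|$, the right-hand side is at most $t+4\leq2t$. If $|v|\leq e^{2|u|}$, it is at most $t+\pi+2e^t\leq e^{2t}$, because $|u|\leq e^t$. So $\ell$ preserves the inequality $|v|\leq\Phi(|u|)$ for either choice of $\Phi$.

A plain branch is a composition of two such maps, which gives (a) in this case. If $\Phi(t)=2t$, then the hypothesis of (b) gives $|\phi(z)-\phi(w)|\leq|\log z-\log w|\leq\log2+\pi$.

Now let $\phi$ be a wall branch. Then $\phi(z)=h(\zeta)+c$ and $\phi(w)=h(\omega)+c$, where $c=c_n^\pm$, $\zeta=\log z+2\pi im$ and $\omega=\log w+2\pi im$. If $|w|\leq e^{2|z|}$, the first paragraph gives $|\omega|\leq e^{2|\zeta|}\leq\exp(\exp|\zeta|)$, and therefore
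\[
N(|\omega|)\leq N(|\zeta|)+2.
\]
In (b), the same holds with $\zeta$ and $\omega$ exchanged, so $|h(\zeta)-h(\omega)|\leq8$ by Lemma~\ref{lem:h}. In (a), that lemma gives $|h(\omega)|\leq|h(\zeta)|+8$. Put $t:=|\phi(z)|$. By \eqref{eq:strips} we have $t\geq a_{2n}-8\geq92$, so $|c|\leq3e^{a_{2n}}\leq3e^{t+8}$. Hence
\[
|\phi(w)|\leq t+8+2|c|\leq t+8+6e^{t+8}\leq e^{2t}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:hairs}
Every non-empty $J_{\s}$ is a hair. In particular, these sets are the components of $J(g)$.
\end{prop}

\begin{proof}
If $\s$ contains infinitely many wall branches, let $\Phi(t):=e^{2t}$ and $k_0:=0$. Otherwise let $\Phi(t):=2t$, and choose $k_0$ so that $\phi_k$ is plain for $k\geq k_0$. For $z,w\in J_{\s}$, write $z\prec w$ if
\[
|g^k(w)|>\Phi(|g^k(z)|)\quad\text{for some }k\geq k_0.
\]
By Lemma~\ref{lem:head}(a), the inequality then holds for all larger $k$. As $\Phi(t)>t$, we cannot have both $z\prec w$ and $w\prec z$. If neither holds, then Lemma~\ref{lem:head}(b) gives $|g^k(z)-g^k(w)|\leq8$ for infinitely many $k$, and so $z=w$ by \eqref{eq:contract}.

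Thus, for each $z\in J_{\s}$, the set $\hat J_{\s}\setminus\{z\}$ is the disjoint union of
\[
\{w\colon w\prec z\}\qquad\text{and}\qquad\{w\colon z\prec w\}\cup\{\infty\}.
\]
Both are open in $\hat J_{\s}$, since the iterates of $g$ are continuous and, by \eqref{eq:contract}, $g^{k_0}(w)\to\infty$ as $w\to\infty$ in $J_{\s}$. So $z$ is a cut point unless the first set is empty. Distinct points are comparable, so this happens for at most one $z$. By Theorem~\ref{thm:moore}, $\hat J_{\s}$ is an arc with one end at $\infty$.
\end{proof}

\subsection*{An inaccessible hair}
Let $\sigma_n(z):=\log\log z+ia_{2n}$ be the branch into $T_n$ with $m=0$, and let $C$ be the set $J_{\s}$ for $\s=\sigma_0\sigma_1\sigma_2\dots$.

\begin{prop}\label{prop:inacc}
The set $C$ is non-empty, and none of its points is accessible from $\C\setminus J(g)$.
\end{prop}

\begin{proof}
Let $z\in K$. If $|z|\leq2a_{2n+2}$, then $|\log z|\leq2a_{2n+1}$. So the real and imaginary parts of $\sigma_n(z)$ lie in $[0,a_{2n}+2]$, and $|\sigma_n(z)|\leq2a_{2n}$. If $|z|\geq a_{2n+3}$, then $|\sigma_n(z)|\geq\log\log|z|\geq a_{2n+1}$. By induction, $\Sigma_n:=\sigma_0\circ\dots\circ\sigma_{n-1}$ satisfies
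\begin{equation}\label{eq:pull}
|\Sigma_n(z)|\leq200\ \text{ if }|z|\leq2a_{2n},\qquad
|\Sigma_n(z)|\geq e^{100}\ \text{ if }|z|\geq a_{2n+1}.
\end{equation}

The nested closed sets $\Sigma_n(K)$ therefore all meet $\overline D(0,200)$, and their intersection $C$ contains a point $p$ of this disc. Since $|\log p|<a_0$, Lemma~\ref{lem:h} gives $|h(\log p)|\leq3$. Hence each of the hairs
\[
\beta_n^\pm:=\psi_n^\pm(\log C)\subset J(g)\cap W_n^\pm
\]
contains a point of real part less than $-a_{2n+1}$. By the same lemma, the real part tends to $+\infty$ along it.

Suppose that a curve $\gamma\colon[0,1]\to\C$ starts in $C$ and that $\gamma((0,1])$ avoids $J(g)$. We may assume that $\diam\gamma<1$. Choose $n$ with $\gamma(1)\notin\Sigma_n(K)$, and consider the strip $\Pi:=\{|\im z-a_{2n}|<9\}$, so that $T_n\subset\Pi\subset\overline\Pi\subset K$. The open set $\Sigma_n(\Pi)$ contains $\gamma(0)$ but not $\gamma(1)$, and its boundary is $\Sigma_n(\partial\Pi)$. So an initial piece of $\gamma$ is the image under $\Sigma_n$ of a curve $\tilde\gamma\subset\overline\Pi$ that joins $T_n$ to $\partial\Pi$.

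Since $\Sigma_n(J(g))\subset J(g)$ and $\tilde\gamma$ starts in $T_n$, this curve meets neither $\beta_n^+$ nor $\beta_n^-$. By \eqref{eq:strips}, it crosses a horizontal strip containing one of these hairs. It could not do so within the half-plane $\{\re z>-a_{2n+1}\}$, where the hair separates the two sides of that strip. So $\tilde\gamma$ contains a point $v$ with $\re v\leq-a_{2n+1}$. As it starts in the right half-plane, it also contains a point $u$ of the imaginary axis, and $|u|\leq a_{2n}+9$. Both $\Sigma_n(u)$ and $\Sigma_n(v)$ lie on $\gamma$, so \eqref{eq:pull} gives $\diam\gamma\geq e^{100}-200$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:bishop} to $g$. A homeomorphism of the plane preserves components, hairs and accessibility. By Propositions~\ref{prop:hairs} and~\ref{prop:inacc}, all components of $J(f)$ are hairs, and the component $\theta(C)$ has no point accessible from $F(f)$. As noted in the introduction, a Cantor bouquet has no such component.
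\end{proof}

\section{Criniferous functions of disjoint type}\label{sec:crin}

\subsection*{Topology of the Julia set}
From now on, $f$ is any function of disjoint type. Then $I(f)\subset J(f)$, and $F(f)$ is connected and dense, so no subset of $\hat J(f)$ separates the sphere. By a theorem of Janiszewski \cite[\S61]{Kur}, two continua whose union does not separate the sphere have connected intersection. This gives the first of the following facts. The second is contained in \cite[Theorems 1.4 and 2.3]{arclike}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Any two subcontinua of $\hat J(f)$ have connected intersection. So a subcontinuum containing both ends of an arc in $\hat J(f)$ contains that arc.
\item\label{T2} If $C$ is a component of $J(f)$, then $\hat C$ is a continuum, and its subcontinua containing $\infty$ are nested. If $C$ is a hair, then only its finite endpoint can be accessible from $F(f)$.
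\end{enumerate}

\subsection*{Logarithmic coordinates}
We recall some standard material; see \cite[\S2]{EL} and \cite[\S\S3, 5]{arclike}. After a translation, $0\in F(f)$, and there is a $2\pi i$-periodic map $F\colon\T\to\Omega$ with $\exp\circ F=f\circ\exp$. Here $\Omega$ is a domain containing a right half-plane. Each component $T$ of $\T$, called a tract of $F$, is disjoint from its translates under $2\pi i\Z\setminus\{0\}$. The restriction $F\colon T\to\Omega$ is conformal and extends to a homeomorphism of the closures fixing $\infty$; we write $F_T^{-1}$ for its inverse. The set $J:=\exp^{-1}(J(f))$ consists of the points whose orbits stay in $\T$. A point $z\in J$ \emph{escapes} if $\re F^n(z)\to\infty$, that is, if $e^z\in I(f)$. Moreover:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Two points of $J$ lie in the same component exactly when their orbits visit the same sequence of tracts; this is a closed relation. The maps $F$, $F_T^{-1}$ and $\exp$ take each component of $J$ homeomorphically onto a component of $J$ or $J(f)$, fixing $\infty$.
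\item\label{L2} For each $Q$, the number $d(Q):=\sup_T\diam\{z\in T\colon\re z\leq Q\}$ is finite.
\item\label{L3} There is a closed right half-plane $P$, with $\T\subset P\subset\Omega$, on which every $F_T^{-1}$ is $1/6$-Lipschitz.
\end{enumerate}
Property \ref{L3} is a normalisation. By \cite[Lemma 1]{EL}, it holds once $f$ is replaced by $z\mapsto f(\lambda z)$ with $\lambda>0$ small. By \cite[Theorem 3.1]{rigidity}, a homeomorphism of the plane conjugates the two functions on their Julia sets, so Theorems~\ref{thm:crin} and~\ref{thm:abs} are unaffected.

Let $I_Q$ be the set of escaping points $z\in J$ with $\re F^k(z)\geq Q$ for all $k\geq0$. The next lemma plays the role of \cite[Lemma 5.5]{PR}.

\begin{lem}\label{lem:escape}
Given $Q,\varepsilon>0$, there is $n$ such that $F^n(A)\cap I_Q\neq\emptyset$ for every continuum $A\subset J$ with $\diam A\geq\varepsilon$.
\end{lem}

\begin{proof}
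Fix $t_0>d(Q)$, put $t_k:=2^kt_0$, and let $Q_k\geq Q$ tend to infinity so slowly that $d(Q_k)<t_k$. A continuum $B\subset J$ with $\diam B\geq3t_k$ lies in one tract $T$, and has a point $x$ at distance more than $t_k$ from $T\cap\{\re z\leq Q_k\}$. The component $B'$ of $B\cap\overline D(x,t_k)$ containing $x$ reaches the boundary of this disc. So $\re z>Q_k$ on $B'$, and $\diam F(B')\geq6t_k=3t_{k+1}$ by \ref{L3}.

Choose $n$ with $6^n\varepsilon\geq3t_0$. Starting from $F^n(A)$, we obtain continua $B_0\subset F^n(A)$ and $B_{k+1}\subset F(B_k)$ with $\re z>Q_k$ on $B_k$. By compactness, some $z$ has $F^k(z)\in B_k$ for all $k$.
\end{proof}

\begin{lem}\label{lem:arc}
Let $C$ be a component of $J$. If every escaping point of $C$ is joined to $\infty$ by an arc in $\hat C$, then $C$ is a hair.
\end{lem}

\begin{proof}
By \ref{T2}, $\hat C$ is not the union of two proper subcontinua containing $\infty$. By Kuratowski's theorem \cite[Theorem 11.21]{Nadler}, there is therefore $z\in C$ such that no proper subcontinuum contains both $z$ and $\infty$. Take nested non-degenerate continua $A_k\subset C$ shrinking to $z$. By Lemma~\ref{lem:escape}, each $A_k$ contains an escaping point $x_k$. By hypothesis, $x_k$ and $x_{k+1}$ are joined by a (possibly degenerate) arc in $\hat C$, which lies in $A_k$ by \ref{T1}. These arcs form a path from $x_0$ to $z$. So $z$ is joined to $\infty$ by an arc in $\hat C$, which must be all of $\hat C$.
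\end{proof}

Suppose now that all components of $J$ are hairs. We write $[z,w]$ for the sub-arc of a hair between $z$ and $w$, allowing $w=\infty$, and $z\preceq w$ if $w\in[z,\infty]$. By \ref{L1} and \ref{T1}, if $z_k\to z$ in $J$ and $C$ is the hair of $z$, then
\begin{equation}\label{eq:limit}
[z,\infty]\subset L\subset\hat C\quad\text{for every subsequential Hausdorff limit $L$ of }[z_k,\infty].
\end{equation}
The following is \cite[Theorem 3.2]{PR}. As there, we pull back arcs that travel far to the left, but we need only follow two points.

\begin{prop}\label{prop:tails}
If all components of $J$ are hairs, then $\min\{\re w\colon w\succeq z\}\to\infty$ as $\re z\to\infty$ in $J$.
\end{prop}

\begin{proof}
Otherwise there are $R$ and arcs $\alpha_k=[u_k,v_k]$ with $u_k\preceq v_k$, $\re u_k\to\infty$ and $\re v_k<R$. Let $U$ be the set of $z\in J$ for which $[z,\infty)$ meets $\{\re w<R\}$. It is $2\pi i$-periodic, contains every $\alpha_k$, and is open in $J$ by \eqref{eq:limit}.

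The Fatou set contains an arc from $0$ to $\infty$, since it is connected and contains the curves $\exp(\partial T)$. The lifts of this arc cut the plane into topological strips $V+2\pi im$, with ends at $\re z=\pm\infty$, and each hair lies in one of them. For $x\in V$, the segment from $x-2\pi i$ to $x+2\pi i$ contains a cross-cut of $V$ that separates its two ends. So there is $R'$ with the following property.
\begin{enumerate}
\item[$(*)$] If $x\in J$ and $\re x>R'$, then any curve in the strip of $x$ that joins $\{\re w<R\}$ to a point of sufficiently large real part (depending on $x$) passes within $2\pi$ of $x$.
\end{enumerate}

Let $Y$ be the space of pairs of distinct points lying on a common hair. It is locally compact by \ref{L1}. Let $Y_M$ be the open set of $(z,w)\in Y$ such that $F^n(z),F^n(w)\in U$ for some $n\geq M$. We claim that $Y_M$ is dense. By Lemma~\ref{lem:escape}, it suffices to approximate a pair $(z,w)$ of escaping points. For each large $n$, property $(*)$ gives a translate of some $\alpha_k$ that passes within $2\pi$ of both $F^n(z)$ and $F^n(w)$. Pulling back along the orbit of $z$, we obtain a pair in $Y_M$ whose points are within $2\pi\cdot6^{-n}$ of $z$ and $w$.

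By Baire's theorem, some pair $z\prec w$ lies in every $Y_M$. By Lemma~\ref{lem:escape}, there is an escaping point $x\in[z,w)$. By $(*)$, the arc $[F^n(w),\infty)$ passes within $2\pi$ of $F^n(x)$ for infinitely many $n$. For these $n$ we have $\dist(x,[w,\infty))\leq2\pi\cdot6^{-n}$. Hence $x\in[w,\infty)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crin}]
Suppose that (b) holds, and let $z\in I(f)$. By \ref{L1}, $f^n$ maps $[z,\infty)$ homeomorphically onto $[f^n(z),\infty)$. So $[z,\infty)$ is a ray tail by Proposition~\ref{prop:tails}, which gives (c) and (d). Clearly (c) implies (a). Under either (a) or (d), some iterate of each escaping point is joined to $\infty$ by an arc in its component of $J(f)$. By \ref{L1}, so is the point itself, and Lemma~\ref{lem:arc} gives (b).
\end{proof}

\section{From absorbing fans to Cantor bouquets}\label{sec:abs}

A \emph{fan} is an arcwise connected continuum in which any two subcontinua have connected intersection, and which has exactly one branch point $x_0$, its \emph{top}. It is \emph{arc-smooth} if $[x_0,y]$ depends continuously on $y$ in the Hausdorff metric.\footnote{In \cite{PR}, continuity of $y\mapsto[p,y]$ is required only for some point $p$. This is equivalent: if $p\neq x_0$, the other legs cannot accumulate on the leg containing $p$, because arcs from $p$ to them pass through $x_0$. Continuity of $y\mapsto[x_0,y]$ follows.} By \cite[Theorem 2.8]{AR}, a closed set $A\subset\C$ is a Cantor bouquet if and only if $\hat A$ is an arc-smooth fan with top $\infty$, its endpoints are dense, and only endpoints are accessible from $\C\setminus A$.

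We keep the notation of Section~\ref{sec:crin}.

\begin{prop}\label{prop:shadow}
If $X\subset J(f)$ is absorbing, then $\exp(I_Q)\subset X$ for some $Q$.
\end{prop}

\begin{proof}
Let $\tilde X:=\exp^{-1}(X)$, and suppose that there is $u_j\in I_j\setminus\tilde X$ for every $j\geq1$. Choose $n_j\geq1$ so large that $9\cdot6^{-n_j}<\dist(u_j,\tilde X)$, and that $y_j:=F^{n_j}(u_j)$ satisfies $\re F(y_j)\geq\re u_{j+1}$.

As in \cite[Lemma 2.8]{PR}, join $y_j$ to the boundary of its tract $T$ by a vertical segment of length at most $2\pi$. The image of this segment starts at $F(y_j)$ and leaves $P$. So it meets the line $\{\re z=\re u_{j+1}\}$, at a point within $\pi$ of $u_{j+1}+2\pi i\Z$. Translating $u_{j+1}$ by a multiple of $2\pi i$ affects none of our choices, so we may assume that
\[
|F_T^{-1}(u_{j+1})-y_j|\leq2\pi+\pi/6<7.
\]

Let $(x_n)_{n\geq0}$ be the sequence $u_1,F(u_1),\dots,y_1,u_2,F(u_2),\dots,y_2,\dots$, and let $T(n)$ be the tract containing $x_n$. Then $\re x_n\to\infty$. Since $7+9/6<9$, the map $F_{T(n)}^{-1}$ takes $J\cap\overline D(x_{n+1},9)$ into $J\cap\overline D(x_n,9)$. By compactness, there is $z\in J$ with $F^n(z)\in T(n)\cap\overline D(x_n,9)$ for all $n$. This point escapes, so its orbit eventually stays in $\tilde X$. But if $n$ is the position of $u_j$ in the sequence, then $|F^n(z)-u_j|\leq9\cdot6^{-n_j}$ by \ref{L3}, and so $F^n(z)\notin\tilde X$. This is a contradiction.
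\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
As in \cite{PR}, the implication (a)$\Rightarrow$(b) is a theorem of Pardo-Sim\'on \cite[Theorem 1.7 and \S3]{Pardo}, and (b)$\Rightarrow$(c) is immediate.

Assume (c). Some iterate of each escaping point is joined to $\infty$ by an arc in $\hat X$. By \ref{L1} and Lemma~\ref{lem:arc}, all components of $J(f)$ are hairs. So $\hat J(f)$ has no finite branch point, and both $\hat X$ and, by \ref{T1}, $\hat J(f)$ are fans with top $\infty$. Accessible points are dense in the nowhere dense closed set $J(f)$, and they are endpoints by \ref{T2}. It remains to show that $[z,\infty]$ depends continuously on $z\in\hat J(f)$. At $z=\infty$ this is Proposition~\ref{prop:tails}.

Suppose that continuity fails at a finite point, and pass to logarithmic coordinates. By \eqref{eq:limit}, there are $z_k\to z$ and $w_k\to w$ in $J$ with $z_k\preceq w_k$ but $w\prec z$; this is a ``bad pair'' in the language of \cite{PR}. Put $\varepsilon:=|z-w|/3$, and choose arcs $A_k\ni z_k$ and $B_k\ni w_k$ in $J$ of diameter $\varepsilon$. For large $k$ they are disjoint, so $A_k$ precedes $B_k$ on their common hair. By Lemma~\ref{lem:escape} and Proposition~\ref{prop:shadow}, there are $n$, independent of $k$, and points $p_k\in A_k$ and $q_k\in B_k$ that $\exp\circ F^n$ maps into $X$.

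Pass to a subsequence along which $A_k\to A$, $B_k\to B$, $p_k\to p$ and $q_k\to q$. Then $A\ni z$ and $B\ni w$ are disjoint subcontinua of one hair, so $q\prec p$. On the other hand, $p_k\prec q_k$, and $\exp\circ F^n$ is an order isomorphism on each hair. So the arc-smoothness of $\hat X$ gives $p\preceq q$, a contradiction.
\end{proof}

\end{document}
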